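\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{claimproof}{\begin{proof}[Proof of claim]}{\end{proof}}

\DeclareMathOperator{\tc}{tc}
\DeclareMathOperator{\tp}{tp}
\newcommand{\R}{\mathrm{R}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{Monochromatic covers and partitions of $2$-edge-coloured balanced bipartite graphs of given minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all $n\ge d\ge2$, we determine how many monochromatic components may be
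needed to cover a $2$-edge-coloured spanning subgraph of $K_{n,n}$ with minimum
degree at least $d$. For every $k\ge2$ and all large $n$, we also show that the
least minimum degree that forces a cover by $k$ monochromatic components already
forces a partition into at most $k$ monochromatic trees.
\end{abstract}

\maketitle

\section{Introduction}

How many monochromatic trees does it take to cover, or to partition, the vertex
set of an edge-coloured graph? For a graph $G$, write $\tc_r(G)$ for the smallest
$k$ such that every $r$-edge-colouring of $G$ has at most $k$ monochromatic
components that cover $V(G)$. Write $\tp_r(G)$ for the corresponding number when
we ask for vertex-disjoint monochromatic trees. Single vertices count as trees,
and clearly $\tc_r(G)\le\tp_r(G)$.

The study of these parameters for complete and complete bipartite graphs goes
back to Gy\'arf\'as~\cite{Gy}, to Erd\H{o}s, Gy\'arf\'as and Pyber~\cite{EGP},
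and to a conjecture of Gy\'arf\'as and Lehel (see~\cite{CFGLT}). For two colours,
K\H{o}nig's theorem shows that $\tc_2(G)$ is at most the independence number of
$G$. Fujita, Furuya, Gy\'arf\'as and T\'oth~\cite{FFGT} proved the same bound for
$\tp_2(G)$.

Minimum-degree conditions were introduced into the subject by Bal and
DeBiasio~\cite{BD}. Gir\~ao, Letzter and Sahasrabudhe~\cite{GLS} showed that an
$N$-vertex graph with $\delta(G)\ge(2N-2k-1)/(k+1)$ has $\tc_2(G)\le k$. They
conjectured that $\tp_2(G)\le k$ as well when $N$ is large, and proved this for
$k=2$.

For spanning subgraphs $G$ of $K_{n,n}$, their covering result gives a bound of
about $4n/\delta(G)$, and further work has concentrated on three trees.
Fern\'andez, Pavez-Sign\'e and Stein~\cite{FPS} proved that
$\delta(G)\ge(13/16+o(1))n$ implies $\tp_2(G)\le3$, and asked for the best
constants for covering and for partitioning. Bispo, Kontogeorgiou, Lage, Mota and
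Skarmeta~\cite{BKLMS} then showed that $\lfloor(2n+1)/3\rfloor$ is the exact
threshold for $\tc_2(G)\le3$. Covers of random bipartite graphs by three
components are treated in~\cite{FPS} and by Liu and Yang~\cite{LY}.

Our first result solves the covering problem for every minimum degree $d\ge2$.
For integers $n\ge d\ge2$, let $T(n,d)$ be the largest integer $t$ such that
\begin{equation}\label{eq:T}
td\le 2n+(d-2)\left\lfloor\frac{2n-t}{2d}\right\rfloor .
\end{equation}
Note that $T(n,d)\le\lfloor2n/d\rfloor+\lfloor n/d\rfloor\le 3n/d$.

\begin{theorem}\label{thm:cover}
Let $n\ge d\ge2$. Every spanning subgraph $G$ of $K_{n,n}$ with $\delta(G)\ge d$
satisfies $\tc_2(G)\le T(n,d)$, and equality holds for some such $G$.
\end{theorem}

The upper bound has a short proof, which also gives a new route to the theorem
of~\cite{BKLMS}. Our second result says that, for any fixed number of trees,
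disjointness costs nothing. For $k\ge2$, define
\[
\delta_k(n):=
\begin{cases}
\lfloor(2n-m)/(2m)\rfloor & \text{if }k=3m-1,\\
\lfloor(2n+1)/(2m+1)\rfloor & \text{if }k=3m,\\
\lfloor(n+1)/(m+1)\rfloor & \text{if }k=3m+1.
\end{cases}
\]

\begin{theorem}\label{thm:partition}
For every $k\ge2$ there is $n_0$ such that the following holds for $n\ge n_0$.
Every spanning subgraph $G$ of $K_{n,n}$ with $\delta(G)\ge\delta_k(n)$ satisfies
$\tp_2(G)\le k$. On the other hand, some spanning subgraph $H$ of $K_{n,n}$ with
$\delta(H)\ge\delta_k(n)-1$ has $\tp_2(H)\ge\tc_2(H)>k$.
\end{theorem}

Thus the thresholds for two, three, four and five trees are $n-1$,
$\lfloor(2n+1)/3\rfloor$, $\lceil n/2\rceil$ and $\lfloor(n-1)/2\rfloor$.
Theorem~\ref{thm:partition} is the bipartite counterpart of the conjecture
in~\cite{GLS}. Unlike Theorem~\ref{thm:cover}, it needs $n$ to be large in terms
of $k$; we do not know whether $\tp_2(G)\le T(n,d)$ holds for all $n\ge d\ge 2$.

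\section{Lower-bound construction}

From now on, a \emph{coloured graph} is a graph whose edges are coloured red and
blue, and the sides of a bipartite graph are called $X$ and $Y$. We identify
components with their vertex sets, so each vertex lies in exactly one red and one
blue component. A set of vertices is \emph{separated} if no monochromatic
component contains two of them. A separated set is independent, and covering it
takes one component for each of its vertices.

The construction below extends the example of~\cite{BKLMS}, which consists
essentially of two overlapping blocks and two stars.

\begin{lemma}\label{lem:lower}
For all $n\ge d\ge2$, there is a coloured spanning subgraph of $K_{n,n}$ with
minimum degree at least $d$ that has a separated set of size $T(n,d)$.
\end{lemma}

\begin{proof}
Put $t:=T(n,d)$ and $g:=\lfloor(2n-t)/(2d)\rfloor$. Then $g\ge0$
by~\eqref{eq:T}. As $\lfloor 2n/d\rfloor$ satisfies~\eqref{eq:T}, we also have
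$t\ge\lfloor2n/d\rfloor\ge\max\{2,2g\}$.

If $t=2$ or $t=2g$, then $n\ge td/2$. Take $t/2$ disjoint complete bipartite
graphs with all sides of size at least $d$. In each of them, colour red the edges
at one vertex and colour the others blue; this yields two separated vertices in
each. If $g=0$ and $t>2$, then $td\le2n<2d+t$ forces $(n,d,t)=(3,2,3)$, and an
alternately coloured $6$-cycle works. So assume that $g\ge1$ and $h:=t-2g\ge1$.

Set aside $g$ \emph{star roots} on each side and \emph{block roots}
$s_1,\dots,s_h$, the first $\lceil h/2\rceil$ in $X$ and the others in $Y$. Let
$X'$ and $Y'$ be the sets of remaining vertices. Both have size at least
$n-\lceil t/2\rceil\ge gd$. Put $a_i:=d-2$ if $s_i\in X$ and $a_i:=d$ otherwise,
and let $\sigma:=\sum_i a_i$. By~\eqref{eq:T} we have $2n\ge(h+g)d+2g$, that is,
\[
2|X'|\ge\sigma+gd.
\]
The sequence $(a_i)$ is monotone, so its sums over odd and over even indices
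differ by at most $d$. Each of them is therefore at most $(\sigma+d)/2\le|X'|$.

Order $X'$ and choose sets $X_i\subseteq X'$ of size $a_i$ so that those with odd
index partition an initial segment and those with even index partition a final
segment. Add to $X_1$ any vertices that lie in neither segment. The number of
vertices lying in exactly one $X_i$ is now $\min\{|X'|,2|X'|-\sigma\}\ge gd$.
Choose sets $Y_i\subseteq Y'$ in the same way, starting from size $d-2$ if
$s_i\in Y$ and size $d$ otherwise.

Call $\{s_i\}\cup X_i\cup Y_i$ a \emph{block}, red if $i$ is odd and blue if $i$
is even. Join any two vertices on opposite sides that share a block, using the
colour of such a block. Next, split the vertices of $X'$ that lie in exactly one
block into $g$ sets of size at least $d$, and join each set to its own star root
in $Y$. Each new edge gets the colour opposite to that of the block containing
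its end in $X'$. Do the same with the sides exchanged.

Every root has degree at least $d$. A vertex of $Y_i$ has at least $d$ neighbours
in its block if $s_i\in Y$, and at least $d-1$ if $s_i\in X$. If all its blocks
have their roots in $X$, then it has one more neighbour, namely a star root or
the root of its second block. The same applies to $X'$, so the minimum degree is
at least $d$. Finally, every red edge lies in a red block or in a red star centred
at a star root. These blocks and stars are pairwise disjoint, and each contains
just one root. The same is true in blue, so the $t$ roots are separated.
\end{proof}

\section{Covering with monochromatic components}\label{sec:cover}

To complete the proof of Theorem~\ref{thm:cover}, we need the matching upper
bound.

\begin{lemma}\label{lem:cover}
If $n\ge d\ge2$ and $G$ is a spanning subgraph of $K_{n,n}$ with
$\delta(G)\ge d$, then $\tc_2(G)\le T(n,d)$.
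\end{lemma}

For a coloured graph $H$, let $\tc(H)$ and $\tp(H)$ be the covering and
partitioning numbers of its given colouring. We write $R_s$ and $B_s$ for the red
and blue components of a vertex $s$. The following observation is due to
Gy\'arf\'as~\cite{Gy} and was also used in~\cite{GLS}. It is K\H{o}nig's theorem
for the bipartite multigraph with an edge $R_wB_w$ for each $w\in W$.

\begin{fact}\label{fact:konig}
For any set $W$ of vertices in a coloured graph, the least number of
monochromatic components covering $W$ equals the largest size of a separated
subset of $W$.
\end{fact}

We bound the size of a separated set by averaging over a threshold $j$, much as
one rounds a fractional vertex cover of a bipartite graph.

\begin{proposition}\label{prop:count}
Let $S$ be a separated set in a coloured bipartite graph in which every vertex of
$Y$ has degree at least $e\ge2$. Put $r_s:=|R_s\cap X|$ and $b_s:=|B_s\cap X|$,
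and let $L_j:=\{s\in S: r_s<j\le e-b_s\}$ for $1\le j\le e$. Then
$L_j\subseteq X$, the vertices of $L_j$ have pairwise disjoint neighbourhoods, and
\[
e|S|\le\sum_{s\in S}(r_s+b_s)+\sum_{j=2}^{e-1}|L_j|.
\]
\end{proposition}

\begin{proof}
If $s\in Y$, then $r_s+b_s\ge\deg(s)\ge e$, so $s$ lies in no $L_j$. If $s\in X$,
then $r_s,b_s\ge1$, so $L_1=L_e=\emptyset$. Each $s\in S$ lies in exactly
$\max\{0,e-r_s-b_s\}$ of the sets $L_j$, and the inequality follows.

Suppose that distinct $x,x'\in L_j$ have a common neighbour $y$. Since $S$ is
separated, we may assume that $xy$ is red and $x'y$ is blue. Then
$\deg(y)\le r_x+b_{x'}\le(j-1)+(e-j)<e$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Fix a colouring and a separated set $S$ of size $t$, where we may assume that
$|S\cap Y|\ge t/2$. Apply Proposition~\ref{prop:count} with $e=d$. The
neighbourhoods of the vertices in $L_j$ are disjoint from each other and from
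$S\cap Y$, so $|L_j|\le\lfloor(n-t/2)/d\rfloor$. Also $\sum_s r_s\le n$ and
$\sum_s b_s\le n$. Hence $t$ satisfies~\eqref{eq:T}, and Fact~\ref{fact:konig}
finishes the proof.
\end{proof}

We now read off the thresholds.

\begin{fact}\label{fact:threshold}
For fixed $k\ge2$ and large $n$, we have
$T(n,\delta_k(n))\le k<T(n,\delta_k(n)-1)$.
\end{fact}

\begin{proof}
Put $t:=k+1$. Then $T(n,d)\ge t$ if and only if
$2n\ge\max\{2jd+t,\,(t-j)d+2j\}$ for some integer $j\ge0$. Let $m$ be as in the
definition of $\delta_k(n)$. For large $d$, the maximum is smallest when $j=m$,
and it then equals $2md+3m$, $(2m+1)d+2m$ or $(2m+2)d+2m$ according as $k=3m-1$,
$3m$ or $3m+1$. In each case it is at most $2n$ exactly when $d<\delta_k(n)$.
\end{proof}

\section{Partitioning into monochromatic trees}

By Lemma~\ref{lem:lower} and Fact~\ref{fact:threshold},
Theorem~\ref{thm:partition} reduces to the following statement.

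\begin{lemma}\label{lem:partition}
Let $k\ge2$ be fixed and let $n$ be large. If $G$ is a spanning subgraph of
$K_{n,n}$ with $\delta(G)\ge\delta_k(n)$, then $\tp_2(G)\le k$.
\end{lemma}

\subsection{Overview of the proof}

A counterexample has a cover by $k$ components but no partition into $k$ trees.
Suppose that, in both colours, the components have spanning trees with $o(n)$
non-leaves in total. Proposition~\ref{prop:two} then shows that deleting $o(n)$
vertices creates a separated set of size $k+2$. For $k\not\equiv1\pmod3$ this
contradicts the count in Section~\ref{sec:cover}. The same count supplies the
required spanning trees, so these values of $k$ are settled quickly.

The case $k\equiv1\pmod 3$ is harder, because $\delta_k(n)$ and $\delta_{k+1}(n)$
differ by $O(1)$. In Part~1 we rule out that linearly many vertices have almost
no edges in one colour. In Part~2 we study the separated set of size $k+2$, for
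which the count is asymptotically tight. Two of its vertices share a red component
of $G$, and two others share a blue one. We use the exact degree condition to show
that the necessary red and blue connections can be made disjointly, apart from one
configuration that a direct count excludes.

\subsection{Structuring the partition}

A \emph{core} of a graph is a set $I$ such that each component has a spanning
tree whose vertices of degree at least $2$ all lie in $I$. Deleting vertices
outside $I$ from a component leaves it connected or empty. A \emph{red core} of a
coloured graph is a core of its red subgraph, and similarly for blue. If a set $Z$
dominates all non-isolated vertices, then there is a core of size at most $3|Z|$:
take disjoint stars centred at $Z$ and join them up with at most $|Z|$ edges.

\begin{proposition}\label{prop:dom}
Every $N$-vertex graph $F$ has a set $J$ of vertices such that $F-J$ has a
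dominating set of size at most $2N^{2/3}$, and each vertex of $F$ is incident with
at most $N^{2/3}$ edges that meet $J$.
\end{proposition}

\begin{proof}
Build a set $Z$ by adding, for as long as possible, a vertex with at least
$N^{1/3}$ neighbours that are not yet dominated. Then $|Z|\le N^{2/3}$, and every
vertex has fewer than $N^{1/3}$ neighbours in the set $U$ of undominated vertices.
So the degrees in $U$ sum to at most $N^{4/3}$. Let $J$ consist of the vertices of
$U$ of degree at most $N^{2/3}$. Then $|U\setminus J|\le N^{2/3}$, and
$Z\cup(U\setminus J)$ dominates $F-J$.
\end{proof}

The next proposition passes from partitions to separated sets by repeated use of
K\H{o}nig's theorem, in the spirit of~\cite{FFGT}.

\begin{proposition}\label{prop:one}
Let $H$ be a coloured graph with a red core $I$. Then there are $D\subseteq I$ and
a set $S\subseteq V(H)\setminus D$ of at least $\tp(H)$ vertices that lie in
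distinct red components of $H$ and in distinct blue components of $H-D$.
\end{proposition}

\begin{proof}
We prove the following for each union $W$ of red components, by induction on
$|W|$. There are $D$ with $I\setminus W\subseteq D\subseteq I$ and
$S\subseteq W\setminus D$ such that the vertices of $S$ lie in distinct components
as stated, and $W$ is covered by at most $|S|$ disjoint monochromatic trees of
$H':=H-(I\setminus W)$. The proposition is the case $W=V(H)$.

By Fact~\ref{fact:konig}, $H'$ has a minimum cover $\mathcal C$ of $W$ and a
separated set $P\subseteq W$ of the same size. Each vertex of $P$ lies in exactly
one member of $\mathcal C$. If all members are blue, take $S:=P$ and
$D:=I\setminus W$.

Otherwise let $U\subseteq W$ be the union of the red members, and let $D'$ and
$S'$ be given by induction for $W':=W\setminus U$. Put $S:=S'\cup(P\cap U)$ and
$D:=D'\setminus(P\cap U)$. The blue members of $\mathcal C$ cover $W'$ and avoid
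$P\cap U$, so no blue path of $H'$ joins $W'$ to $P\cap U$. Hence the vertices of
$S$ lie in distinct blue components of $H-D$, and they clearly lie in distinct red
components. The trees covering $W'$ avoid $I\cap U$, so each red member of
$\mathcal C$ is connected or empty once their vertices are removed. This gives at
most $|S|$ disjoint trees covering $W$.
\end{proof}

We write a cover of $V(H)$ by components as $\cR\cup\cB$, where $\cR$ contains
the red members and $\cB$ the blue ones. A red component that meets
$V(H)\setminus\bigcup\cB$ belongs to $\cR$, and similarly for blue. Therefore
\begin{equation}\label{eq:apart}
\text{no monochromatic component meets both }V(H)\setminus{\textstyle\bigcup}\cR
\text{ and }V(H)\setminus{\textstyle\bigcup}\cB.
\end{equation}

\begin{proposition}\label{prop:two}
Let $H$ be a coloured graph with a red core $I_\R$ and a blue core $I_\B$. Then
$H-D$ has a separated set of size at least $2\tp(H)-\tc(H)$ for some
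$D\subseteq I_\R\cup I_\B$.
\end{proposition}

\begin{proof}
Let $\cR\cup\cB$ be a minimum cover. Take $D_1$ and $S_1$ from
Proposition~\ref{prop:one}, and take $D_2$ and $S_2$ from the same proposition
with the colours exchanged. The set
$S:=(S_1\setminus\bigcup\cR)\cup(S_2\setminus\bigcup\cB)$ has at least
$2\tp(H)-|\cR|-|\cB|$ vertices. By~\eqref{eq:apart}, it is separated in
$H-((D_1\cup D_2)\setminus S)$.
\end{proof}

We shall also use minimum covers that are extreme in one colour, as in the
decomposition of Dulmage and Mendelsohn~\cite{DM}.

\begin{proposition}\label{prop:split}
Let $\cR\cup\cB$ be a minimum cover of a coloured graph $H$ with $|\cR|$ as small
as possible, and let $W:=V(H)\setminus\bigcup\cB$.
\begin{enumerate}[(i)]
\item\label{split1} Split one of the sets $W\cap R$, $R\in\cR$, into two non-empty
parts, so that $W$ is divided into $|\cR|+1$ pieces. Then one can choose a vertex
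from each piece so that the chosen vertices lie in distinct blue components.
\item\label{split2} If $\tp(H)>\tc(H)$ and $I$ is a blue core, then some set
$W\cap R$, $R\in\cR$, meets two red components of $H-(I\setminus W)$.
\end{enumerate}
\end{proposition}

\begin{proof}
All pieces are non-empty, as the cover is minimum. If~\ref{split1} fails, then by
K\H{o}nig's theorem $W$ is covered by at most $|\cR|$ sets, each a piece or a blue
component. They cannot all be pieces. Enlarging the pieces to red components and
adding $\cB$ gives a minimum cover with fewer red members, a contradiction.

If~\ref{split2} fails, then $W$ is covered by $|\cR|$ disjoint red trees that
avoid $I\cap\bigcup\cB$. Removing their vertices from the members of $\cB$ leaves
each of these connected or empty, so $\tp(H)\le\tc(H)$.
\end{proof}

Under the hypothesis of~\ref{split2}, the two items together give a set
$S\subseteq W$ of $|\cR|+1$ vertices in distinct blue components, exactly two of
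which share a red component of $H$. These two lie in different red components of
$H-(I\setminus W)$.

\subsection{Proof of Lemma~\ref{lem:partition}}

Put $t:=k+1$ and $d:=\delta_k(n)$. Suppose that for infinitely many $n$ there is a
coloured spanning subgraph $G$ of $K_{n,n}$ with $\delta(G)\ge d$ and
$\tp(G)\ge t$. By Lemma~\ref{lem:cover} and Fact~\ref{fact:threshold}, we have
$\tc(G)\le t-1$. Asymptotic notation refers to this sequence of graphs. We pass to
subsequences without comment, so that the finitely many limits used below exist.

Let $\lambda:=\lim n/d$, which is $m$, $m+1/2$ or $m+1$ for $k=3m-1$, $3m$ or
$3m+1$, respectively. Then
\[
2\lambda+\lfloor\lambda\rfloor=
\begin{cases}t&\text{if }k\not\equiv1\pmod3,\\ t+1&\text{if }k\equiv1\pmod3.\end{cases}
\]
When $k\equiv1\pmod3$ we write $M:=\lambda$, so that
\begin{equation}\label{eq:M}
t=3M-1\qquad\text{and}\qquad n\le Md+M-2.
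\end{equation}
In that case we use the exact value of $d$ through the next observation.

\begin{fact}\label{fact:exact}
Assume~\eqref{eq:M}. In a coloured bipartite graph with $|Y|\le n$, let $S$ be a
separated set of $t$ vertices, each of degree at least $d-o(n)$. Then $S\cap X$
does not contain $M$ vertices of degree at least $d$ with pairwise disjoint
neighbourhoods.
\end{fact}

\begin{proof}
Each vertex of $Y$ has at most two neighbours in $S$, so $|S\cap X|\le2M$ and
$|S\cap Y|\ge M-1$. The $M$ vertices would therefore give $n\ge Md+M-1$.
\end{proof}

A \emph{trimming} of $G$ is a subgraph obtained by deleting $o(n)$ vertices and
$o(n)$ edges at each vertex. Let $S$ be a separated set in a trimming; its size is
bounded by Proposition~\ref{prop:count}. For a component $C$ of the trimming, put
\[
p(C):=\lim|C\cap X|/d\qquad\text{and}\qquad q(C):=\lim|C\cap Y|/d .
\]
For $0<\theta<1$, let $\ell_X(\theta)$ be the number of $s\in S$ with
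$p(R_s)<\theta<1-p(B_s)$. By Proposition~\ref{prop:count} with $e=d-o(n)$ and
$j=\lceil\theta d\rceil$, these vertices lie in $X$ and have pairwise disjoint
neighbourhoods in the trimming. We call them the \emph{$\theta$-light vertices of
$X$}. In particular, $\ell_X(\theta)\le\lfloor\lambda\rfloor$, and
\begin{equation}\label{eq:count}
|S|=\sum_{s\in S}\min\{1,\,p(R_s)+p(B_s)\}+\int_0^1\ell_X(\theta)\,\mathrm d\theta
\le2\lambda+\lfloor\lambda\rfloor .
\end{equation}
Define $\ell_Y$ and the $\theta$-light vertices of $Y$ in the same way, with $q$
in place of $p$; the analogue of~\eqref{eq:count} holds. Both $\ell_X$ and
$\ell_Y$ are step functions.

Apply Proposition~\ref{prop:dom} to the red and blue subgraphs of $G$, obtaining
sets $J_\R$ and $J_\B$, and put $J:=J_\R\cup J_\B$. Let $G_0$ be the trimming
obtained by deleting the red edges that meet $J_\R$ and the blue edges that meet
$J_\B$. Then $G_0$ has a red and a blue core of size $o(n)$, and
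$\tp(G_0)\ge\tp(G)\ge t$.

\medskip
\noindent\textbf{Part 1:} $|J|\ne o(n)$.
\par\smallskip

For $c\in\{\R,\B\}$ put $w_c:=\lim|J_c\cap X|/d$. By symmetry, we may assume that
$w:=w_\R+w_\B>0$.

\begin{claim}\label{claim:tight}
We have $k\equiv1\pmod3$, $w\le1$ and $|J\cap Y|=o(n)$. A separated set $S$ in a
trimming has at most $t$ vertices. If it has exactly $t$, then
\begin{equation}\label{eq:qtight}
\sum_{s\in S}q(B_s)=M,\qquad q(R_s)+q(B_s)\le1\ \text{ for all }s\in S,
\end{equation}
and $\ell_Y(\theta)=M-1$ for all but finitely many $\theta$.
\end{claim}

\begin{claimproof}
By Proposition~\ref{prop:one}, some trimming $G_0-D$ has a separated set of size
$t$. Each vertex of $J_c\setminus D$ is a component of colour $c$ on its own, so
the sum in~\eqref{eq:count} is at most $2\lambda-w$. This forces
$k\equiv1\pmod3$ and $w\le1$, and also $\ell_X(\theta)=M$ for some $\theta$.

Now consider any separated set in any trimming, and let $y$ be a $\theta$-light
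vertex of $Y$. It has $o(n)$ red neighbours in $J_\R$. It has no red neighbour in
$J_\B$, as such a vertex has red degree at least $d-o(n)$, whereas $q(R_y)<1$. The
same holds with the colours exchanged, so $y$ has $o(n)$ neighbours in $J$. Since
$M$ disjoint neighbourhoods would cover all but $o(n)$ vertices of $X$, and $w>0$,
we get $\ell_Y\le M-1$. The assertions on $S$ now follow from the analogue
of~\eqref{eq:count}. Exchanging the sides in this argument, and using the $M$
light vertices of $X$ found above, gives $|J\cap Y|=o(n)$.
\end{claimproof}

Proposition~\ref{prop:two} and Claim~\ref{claim:tight} give $2t-\tc(G_0)\le t$.
Hence $G_0$ has a separated set $P$ of size $t$.

\begin{claim}\label{claim:G1}
There are a constant $\varepsilon>0$ and a graph $G_0\subseteq G_1\subseteq G$
with $\tc(G_1)\le t-1$ such that, for each colour $c$, at most
$(1-3\varepsilon)d$ vertices of $J_c\cap X$ meet an edge of colour $c$ in $G_1$.
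\end{claim}

\begin{claimproof}
If $w_\R,w_\B<1$, take $G_1:=G$. So suppose that $w_\B=1$ and $w_\R=0$. The
vertices of $J_\B\cap X$ have red degree at least $d-o(n)$ in $G_0$, so they lie in
at most $M$ red components of $G_0$. Choose $J'\subseteq J_\B\cap X$ inside one of
these with $|J'|\ge d/(2M)$. Obtain $G_1$ from $G$ by deleting the blue edges that
meet $J'$. Only the bound on $\tc(G_1)$ needs proof.

Suppose that $G_1$ has a separated set $S$ of size $t$. Consider the trimming
formed by $G_0$ and the edges of $G_1$ that meet $S$. In it, all but $o(n)$
vertices of $J_\B$ have no blue edge, so the sum in~\eqref{eq:count} is at most
$2M-1$. Hence $\ell_X(\theta)=M$ for some $\theta<1/(2M)$. These $M$ light vertices
lie outside $J'$, so they keep all their edges from $G$. This contradicts
Fact~\ref{fact:exact}.
\end{claimproof}

For each colour $c$, let $G^c$ consist of $G_0$ and the edges of $G_1$ of colour
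$c$. Suppose that $G^\R$ and $G^\B$ have separated sets $P_\R$ and $P_\B$ of size
$t$, and let $\cR\cup\cB$ be a minimum cover of $G_1$. Then
$(P_\R\setminus\bigcup\cR)\cup(P_\B\setminus\bigcup\cB)$ has at least $t+1$
vertices, and it is separated in $G_0$ by~\eqref{eq:apart}. This contradicts
Claim~\ref{claim:tight}. As the conclusion of Claim~\ref{claim:G1} is symmetric in
the colours, we may assume that $\tc(G^\B)<t\le\tp(G^\B)$.

In $G^\B$, the vertices outside $J_\B\cap X$ can be covered by $o(n)$ disjoint
blue stars. Attach each vertex of $J_\B\cap X$ that has a blue neighbour as a leaf,
and then join up the resulting trees. This gives a blue core $I$ of $G^\B$ with
\[
|I\cap X|=o(n)\qquad\text{and}\qquad|I\cap Y|\le(1-3\varepsilon)d+o(n).
\]
Apply Proposition~\ref{prop:split} to $G^\B$, with $\cR$, $\cB$ and $W$ as defined
there, and put $D:=I\setminus W$. To the resulting $|\cR|+1$ vertices of $W$, add
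$t-|\cR|$ vertices of $P\setminus\bigcup\cR$; these exist because $G^\B$ and $G_0$
have the same red edges. Call the resulting set $S$.

For the rest of Part~1 we work in $G_0$. By~\eqref{eq:apart}, the $t+1$ vertices of
$S$ lie in distinct blue components, and only two of them, $v$ and $v'$, share a
red component $R$. Moreover, $v$ and $v'$ lie in different red components of
$G_0-D$. Applying~\eqref{eq:qtight} to $S\setminus\{v\}$ and to $S\setminus\{v'\}$
gives $q(B_v)=q(B_{v'})=0$ and $q(R)\le1$.

Call a vertex of $R\cap X$ \emph{rich} if it has at least $(1-\varepsilon)d$ red
neighbours. Two rich vertices have at least $(1-2\varepsilon)d-o(n)$ common red
neighbours, and so have one outside $D$. Thus the rich vertices outside $D$ lie in
a single red component of $G_0-D$, which we may assume does not contain $v'$. If
$v'$ were in $X$, it would be rich, since $q(B_{v'})=0$. So $v'\in Y$, and the rich
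red neighbours of $v'$ lie in $D\cap X$, a set of size $o(n)$. A red neighbour of
$v'$ in $J_\B$ is rich, and a blue neighbour in $J_\R$ would force
$q(B_{v'})\ge1$. Hence $v'$ has $o(n)$ neighbours in $J$.

By Claim~\ref{claim:tight}, we can fix $\theta<1$ so close to $1$ that
$S\setminus\{v'\}$ has $M-1$ $\theta$-light vertices $y\in Y$, all with $q(B_y)=0$.
Let $x$ be a common neighbour of $v'$ and such a vertex $y$. The edges $xv'$ and
$xy$ are not both blue. If both are red, then $y=v$ and $x\in D$. If only $xv'$ is
blue, then $\deg(x)\le(\theta+o(1))d$, which is impossible. If only $xy$ is blue,
then $x$ is a rich red neighbour of $v'$. So $v'$ and $y$ have $o(n)$ common
neighbours.

It follows that the neighbourhoods of $v'$ and of the $M-1$ light vertices cover
all but $o(n)$ vertices of $X$. Each of them contains only $o(n)$ vertices of $J$,
contrary to $w>0$. This completes Part~1.

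\medskip
\noindent\textbf{Part 2:} $|J|=o(n)$.
\par\smallskip

Now $G$ itself has a red core $I_\R$ and a blue core $I_\B$ of size $o(n)$. By
Proposition~\ref{prop:two}, some trimming has a separated set of size at least
$2t-\tc(G)\ge t+1$. In view of~\eqref{eq:count}, this is only possible if
$k\equiv1\pmod3$ and $\tc(G)=t-1$.

Let $\cR\cup\cB'$ be a minimum cover of $G$ with fewest red members, and let
$\cR'\cup\cB$ be one with fewest blue members. Both $(\cR\cap\cR')\cup\cB\cup\cB'$
and $\cR\cup\cR'\cup(\cB\cap\cB')$ are covers. Their sizes sum to $2\tc(G)$, so
both are minimum, and hence $\cR\subseteq\cR'$ and $\cB\subseteq\cB'$. Put
\[
U_\R:={\textstyle\bigcup}\cR,\qquad U_\B:={\textstyle\bigcup}\cB,\qquad
W_\R:=V(G)\setminus{\textstyle\bigcup}\cB',\qquad
W_\B:=V(G)\setminus{\textstyle\bigcup}\cR'.
\]
Then $W_\R$ is a union of blue components, it is disjoint from $U_\B$, and every
monochromatic component that meets it lies in $U_\R$. The same holds with the
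colours exchanged. By Fact~\ref{fact:konig}, $G$ has a separated set $S_0$ of size
$t-1-|\cR|-|\cB|$ outside $U_\R\cup U_\B$. No monochromatic component meets two of
$W_\R$, $W_\B$ and $S_0$.

Apply Proposition~\ref{prop:split} in each colour to obtain sets
$S_\R\subseteq W_\R$ and $S_\B\subseteq W_\B$ of sizes $|\cR|+1$ and $|\cB|+1$. We
call the $3M$ vertices of $S:=S_\R\cup S_0\cup S_\B$ \emph{roots}. Exactly one pair
of roots, $v,v'\in S_\R$, shares a red component of $G$, and exactly one pair,
$u,u'\in S_\B$, shares a blue component. Moreover, $S$ is separated in the trimming
$H:=G-((I_\R\cup I_\B)\setminus S)$.

From now on, $R_s$ and $B_s$ denote the components of a root $s$ in $H$. Equality
holds in~\eqref{eq:count} and in its analogue for $Y$. So the sets $R_s$ cover all
but $o(n)$ vertices, and so do the sets $B_s$. Also
\begin{equation}\label{eq:rigid}
p(R_s)+p(B_s)\le1\qquad\text{and}\qquad q(R_s)+q(B_s)\le1
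\end{equation}
for every root $s$, and $\ell_X(\theta)=\ell_Y(\theta)=M$ for all but finitely many
$\theta$. Call $C\in\{R_s,B_s\}$ \emph{large} if $p(C)+q(C)>0$.

\begin{claim}\label{claim:structure}
Let $s$ be a root and let $C$ be its component of colour $c$ in $H$.
\begin{enumerate}[(i)]
\item\label{str1} All but $o(n)$ vertices of $C$ on the side opposite to $s$ are
joined to $s$ in colour $c$.
\item\label{str2} All but $o(n)$ vertices of $C$ on the side of $s$ have at least
$d-o(n)$ neighbours of colour $c$ in $C$.
\item\label{str3} If $p(C)=1$ or $q(C)=1$, then the other component of $s$ is not
large.
\end{enumerate}
\end{claim}

\begin{claimproof}
Assume that $s\in X$ and $C=R_s$; the other cases are symmetric. Item~\ref{str1}
follows from~\eqref{eq:rigid}, since $s$ has degree at least $d-o(n)$ in $H$.
For~\ref{str2}, fix $\theta<1$ so close to $1$ that there are $M$ $\theta$-light
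vertices $y\in Y$, all with $q(B_y)=0$. All but $o(n)$ vertices $x\in C\cap X$ are
adjacent to one of them. Such an edge is blue, as $S$ is separated in $H$, so $x$
has only $o(n)$ blue neighbours. This proves~\ref{str2}. In particular, for either
component of $s$, if $p>0$ then $q=1$. Together with~\eqref{eq:rigid}, this
gives~\ref{str3}.
\end{claimproof}

Let $\eta=\eta(n)$ tend to $0$ so slowly that $\log n$ and all the error terms of
Part~2 so far, including the sizes of the components $R_s$ and $B_s$ that are not
large, are $o(\eta n)$. If $C$ is the component of colour $c$ of a root $s$, and a
vertex $z\in V(G)$ has at least $\eta n$ neighbours of colour $c$ in $C$, we say
that $z$ is \emph{$c$-tied} to $s$, or \emph{tied} to $C$. In that case $C$ is
large, and $z\in C$ provided that $z\in V(H)$. Every vertex has only $o(n)$
neighbours of colour $c$ outside the components of that colour to which it is tied.

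The \emph{main colour} of a root $s$ is red if $R_s$ is large, and blue otherwise.
We observe that
\begin{equation}\label{eq:main}
\text{each vertex is blue-tied to $u$, or is tied to some root in that root's main colour.}
\end{equation}
Indeed, suppose that $z$ is not red-tied to any root and is not blue-tied to $u$.
Then it is blue-tied to at most one root. So some $B_s$ contains at least $d-o(n)$
blue neighbours of $z$, and $R_s$ is not large by
Claim~\ref{claim:structure}\ref{str3}.

Let $\Gamma_c$ be the subgraph of $G$ of colour $c$, together with an edge $zs$
whenever $z\ne s$ is $c$-tied to the root $s$. The added edges do not change the
components. By Claim~\ref{claim:structure}, all but $o(\eta n)$ vertices are
adjacent in $\Gamma_c$ to a root.

A \emph{frame} is a family of $t-1$ disjoint trees with $o(\eta n)$ vertices in
total, each of which is assigned a colour $c$ and lies in $\Gamma_c$. We require
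that every vertex outside the frame has, for some $c$, a $\Gamma_c$-neighbour in a
tree of colour $c$. The next proof uses a random splitting of the kind found
in~\cite{KMS,GLS,FPS}.

\begin{claim}\label{claim:frame}
There is no frame.
\end{claim}

\begin{claimproof}
Let $Z$ be the vertex set of a frame. Split $V(H)\setminus Z$ uniformly at random
into $Z_\R$ and $Z_\B$. Suppose that $z\ne s$ is $c$-tied to $s$. If $z$ and $s$
are on the same side, then they have at least $\eta n/2$ common neighbours of
colour $c$ in $V(H)\setminus Z$, by Claim~\ref{claim:structure}\ref{str1}. If they
are on opposite sides, then $z$ has at least $\eta n/2$ neighbours of colour $c$ in
$V(H)\setminus(Z\cup\{s\})$ that are $c$-tied to $s$, by
Claim~\ref{claim:structure}\ref{str2}. As $n2^{-\eta n/2}\to0$, there is a
splitting for which the ends of every edge of $\Gamma_c$ are joined in $G$ by a
path of colour $c$ with interior in $Z_c$.

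For each vertex outside $Z$, choose one edge that joins it to the frame as in the
definition. Fix such a path for each of these edges and for each edge of the frame.
Label the vertices of $Z$ with the colours of their trees, and the interior
vertices of the paths with the colours of their paths. This is consistent, because
$Z$, $Z_\R$ and $Z_\B$ are disjoint. Label each remaining vertex with the colour of
its chosen edge. Now keep only the edges of $G$ whose colour agrees with the labels
of both ends. Each tree of the frame has its vertices in one component of the
resulting graph, and every component meets $Z$. The components are monochromatic,
so $\tp(G)\le t-1$, a contradiction.
\end{claimproof}

Say that a set $A$ \emph{suffices for blue} if, for every $B\in\cB$, the set
$W_\B\cap B$ lies in a single component of $\Gamma_\B[W_\B\cup A]$. Such a
component lies in $U_\B$, so every root adjacent to it in $\Gamma_\B$ belongs to
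$S_\B$, and hence to the component. It therefore has a dominating set, and so a
connected dominating set, of size $o(\eta n)$. Thus, if $A$ suffices for blue, then
$\Gamma_\B[(W_\B\cup A)\cap U_\B]$ contains $|\cB|$ disjoint trees that have
$o(\eta n)$ vertices in total, contain $S_\B$ and dominate $W_\B$. We call them the
\emph{blue trees given by $A$}. They take care of every vertex that is tied to a
root in $S_\B$, since a vertex that is red-tied to such a root lies in $W_\B$. We
use the same terms for red.

\begin{claim}\label{claim:single}
If $R_v$ and $R_{v'}$ are both large, then $v$ and $v'$ have no common neighbour in
$\Gamma_\R$. The same holds for $u$ and $u'$ in blue. In particular, each vertex is
$c$-tied to at most one root, for each colour $c$.
\end{claim}

\begin{claimproof}
By symmetry it is enough to treat red. Let $z$ be a common neighbour, and note that
$z\in U_\R\setminus S$ and $z\notin W_\B$. Suppose first that $V(G)\setminus\{z\}$
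suffices for blue. Take the blue trees it gives, the red path $vzv'$, and the other
roots in $S_\R\cup S_0$ as one-vertex trees in their main colours. These are $t-1$
disjoint trees, and by~\eqref{eq:main} they form a frame, which is impossible.

Hence, for some $B\in\cB$, the set $W_\B\cap B$ meets two blue components of $G-z$.
Let $C$ be one of them, and assume by symmetry that $z\in X$. Form $G'$ by adding a
new vertex $z'$ to $X$ and moving the blue edges between $z$ and $C$ from $z$ to
$z'$. Apply Proposition~\ref{prop:split}\ref{split1} to $G$, with the colours
exchanged, splitting $W_\B\cap B$ along $C$. The resulting $|\cB|+1$ vertices,
together with $S_0\cup(S_\R\setminus\{v'\})$, form a separated set of size $t$ in
$G'$ that avoids $z$ and $z'$.

All vertices of $G'$ other than $z$ and $z'$ have degree at least $d$, so
Proposition~\ref{prop:count} applies with $e=d$. Since $z'$ has no red edge,
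$\sum_s(r_s+b_s)\le2n+1$. Fact~\ref{fact:exact} gives $|L_j|\le M-1$ for all $j$.
Therefore
\[
(3M-1)d\le2n+1+(M-1)(d-2),
\]
that is, $2n\ge2Md+2M-3$. This contradicts~\eqref{eq:M}.
\end{claimproof}

\begin{claim}\label{claim:link}
Let $S'$ be an independent set of $3M$ vertices of $G$, no two of which are tied to
the same component. Then there are distinct $x\in S'\cap X$ and $x'\in S'$, and an
edge $xy$ of some colour $c$, such that either $x'y$ is an edge of colour $c$, or
$x'$ and $y$ are $c$-tied to the same root. The same holds with the sides
exchanged.
\end{claim}

\begin{claimproof}
Fix $\theta\in(0,1)$ different from all $p(R_s)$ and $1-p(B_s)$. Let $\cK$ consist
of the $R_s$ with $p(R_s)>\theta$ and the $B_s$ with $p(B_s)>1-\theta$.
By~\eqref{eq:rigid}, $|\cK|\le 3M-\ell_X(\theta)=2M$. A vertex of $Y$ is tied to at
most one component of each colour, so its degree forces it to be tied to a member
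of $\cK$. Hence the set $L$ of vertices of $S'$ tied to no member of $\cK$ lies in
$X$, and $|L|\ge M$. By symmetry, $|S'\cap Y|\ge M$.

For each $x\in L$, the components to which $x$ is tied together contain at least
$d-o(n)$ vertices of $Y$. These subsets of $Y$ are pairwise disjoint, because a
vertex of $Y$ in $R_s\cap B_{s'}$ with $R_s,B_{s'}\notin\cK$ would have too small a
degree. So $|L|=M$, and for every member of $\cK$ some vertex of $S'\setminus L$ is
tied to it.

Since $S'$ is independent and $n<Md+M$, two vertices of $L$ have a common neighbour
$y$. If the two edges have the same colour, we are done. Otherwise, take a member
of $\cK$ to which $y$ is tied, and let $c$ be its colour. Let $x\in L$ be the
vertex joined to $y$ in colour $c$, and let $x'\in S'\setminus L$ be tied to the
same member.
\end{claimproof}

We can now finish the proof. Suppose that $X$ suffices for one colour and $Y$ for
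the other. The red and blue trees that they give are disjoint, since
$W_\R\cap U_\B=W_\B\cap U_\R=\emptyset$. Adding the roots in $S_0$ with their main
colours yields a frame, by~\eqref{eq:main}. So this does not happen.

If $Y$ does not suffice for blue, then Proposition~\ref{prop:split}\ref{split1}
gives a set $S'_\B\subseteq W_\B$ of $|\cB|+1$ vertices that lie in distinct red
components of $G$ and in distinct components of $\Gamma_\B[W_\B\cup Y]$. Any root
to which one of them is tied belongs to $S_\B\subseteq W_\B$. Hence $S'_\B$ is
independent, no two of its vertices are tied to the same component, and no two of
them can be the pair $x,x'$ of Claim~\ref{claim:link}. If $Y$ does not suffice for
red either, we obtain $S'_\R$ in the same way. The vertices $x$ and $x'$ always
share a monochromatic component of $G$, so $S'_\R\cup S_0\cup S'_\B$ contradicts
Claim~\ref{claim:link}. Therefore $Y$ suffices for some colour, and likewise so
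does $X$.

By the last two paragraphs, we may assume that neither $X$ nor $Y$ suffices for
blue. Apply Claim~\ref{claim:link} to $S_\R\cup S_0\cup S'_\B$, which satisfies its
hypotheses because a root can only be tied to itself. The only possible outcome is
that $\{x,x'\}=\{v,v'\}$ and $c$ is red. In particular, one of $v,v'$ lies in $X$.
Exchanging the sides shows that one of them lies in $Y$, say $v\in X$ and
$v'\in Y$. Then $x=v$ and $x'=v'$. Since $v'$ and $y$ are on the same side, the
second alternative of the claim holds, so $y$ is red-tied to $v'$. Thus $R_{v'}$ is
large, and $y$ is a common neighbour of $v$ and $v'$ in $\Gamma_\R$. The argument
with the sides exchanged shows that $R_v$ is large too. This contradicts
Claim~\ref{claim:single} and proves Lemma~\ref{lem:partition}.\qed

\end{document}
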